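\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[claim]{Lemma}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\dprod}{\times^\delta}
\newcommand{\Bh}{\Box_h}
\newcommand{\Dh}{\Diamond_h}
\newcommand{\Bv}{\Box_v}
\newcommand{\Dv}{\Diamond_v}
\newcommand{\Dup}{\Diamond_{\uparrow}}
\newcommand{\Ddn}{\Diamond_{\downarrow}}
\newcommand{\DS}{\blacklozenge}
\newcommand{\All}{\forall_{\!X}}
\newcommand{\Ex}{\exists_X}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Fr}{\mathsf{Fr}\,}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Kfourt}{\mathbf{K4.3}}
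\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Alt}{\mathbf{Alt}}
\newcommand{\inc}{c_i^{++}}
\newcommand{\dec}{c_i^{--}}
\newcommand{\tst}{c_i^{??}}
\newcommand{\Opm}{\mathit{Op}^{\pm}}
\newcommand{\qini}{q_{\mathsf{ini}}}
\newcommand{\qfin}{q_{\mathsf{fin}}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\pV}{\mathsf{V}}
\newcommand{\Lo}{\mathsf{Lo}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\fat}{\mathsf{at}}
\newcommand{\fini}{\mathsf{ini}}
\newcommand{\fgo}{\mathsf{go}}
\newcommand{\fdo}{\mathsf{do}}
\newcommand{\fstep}{\mathsf{step}}
\newcommand{\fmark}{\mathsf{mark}}
\newcommand{\fchain}{\mathsf{chain}}
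\newcommand{\fpath}{\mathsf{path}}
\newcommand{\feq}{\mathsf{eq}}

\begin{document}

\title{Modal product logics with a diagonal:\\ chains, paths, and the border of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A product of two modal logics can be equipped with a `diagonal' constant that plays the role of equality. Hampson, Kikot and Kurucz showed that such a $\delta$-product is undecidable if one component is $\K$ or a suitable logic of linear orders, and the other has an infinite fan among its frames. We show that much less is needed. It is enough that the frames of one component contain arbitrarily long chains or paths within a bounded distance from some point, and that those of the other have unbounded branching. This covers every transitive logic of infinite depth, and even some of depth three. In particular, the $\delta$-product of $\Kfour$ and $\Sfive$ is undecidable. For every such first component we then characterise the second components that give a decidable $\delta$-product. We also prove that the logic of $\delta$-products of intransitive trees is undecidable, that the finite frames for the $\delta$-product of $\K$ with itself form an undecidable class, and that the $\delta$-product of $\K$ and $\Alt(1)$ is {\sc PSpace}-complete. This answers all four open problems of Hampson, Kikot and Kurucz.
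\end{abstract}

\section{Introduction}\label{intro}

When the two quantifiers of two-variable first-order logic are read as modal operators, each of them moves one coordinate of a pair along a universal relation. Allowing other relations leads to \emph{products} of modal logics \cite{GS98,GKWZ03}. Equality of the two variables then becomes a propositional constant $\delta$, true at the pairs of the form $\tup{x,x}$, and adding it to the product $L_h\times L_v$ gives the $\delta$-\emph{product} $L_h\dprod L_v$.

Without $\delta$, many products with $\K$ or $\Sfive$ are decidable \cite{GKWZ03}, while products of two transitive logics of infinite depth are not \cite{GKWZ05}. Hampson, Kikot and Kurucz \cite{HKK16} discovered that the diagonal changes this picture. Call a countably infinite frame an $\omega$-\emph{fan} if one of its points sees all the others. Their main result \cite[Thms.~2 and 4]{HKK16} says that $L_h\dprod L_v$ is undecidable if $L_v$ has an $\omega$-fan among its frames, and $L_h$ is either $\K$ or an extension of $\Kfourt$ valid in $\tup{\omega,<}$. They indicate how to treat $\mathbf{T}$ and some further logics of linear orders, and show that $\K\dprod\Alt(n)$ is decidable, where $\Alt(n)$ is the logic of frames with at most $n$ successors per point. Their argument for transitive frames depends on linearity, and the first of their four open problems asks about $\Kfour\dprod\Sfive$. There is related work on one-variable and monodic modal logics with counting or non-rigid constants \cite{HK15,AHKMW25}, but as far as we know the four problems have remained open.

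In this paper we weaken both hypotheses. We call a logic \emph{long} if its frames contain arbitrarily long chains or chordless paths within a fixed distance from some point, and \emph{wide} if it contains none of the $\Alt(n)$. Our main result is the following (Theorems~\ref{t:main} and \ref{t:crit}).
\begin{quote}
\emph{If $L_h$ is long and $L_v$ is wide, then no set of formulas between $\K\dprod\K$ and $L_h\dprod L_v$ is decidable. If $L_h$ is long and $L_v$ is not wide, then $L_h\dprod L_v$ is decidable iff each component stays decidable when extended with as many nominals as the rooted frames of the other have points.}
\end{quote}
Here are some consequences.
\begin{enumerate}
\item[(i)] $L\dprod\Sfive$ is undecidable for every transitive $L$ of infinite depth, such as $\Kfour$ or $\Sfour$, and already for $L=\Kfour\oplus\Box^3\bot$. (The product $\Kfour\times\Sfive$ is decidable \cite{GS98}.)
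\item[(ii)] Each of $\K\dprod L$, $\Kfour\dprod L$ and $\Kfourt\dprod L$ is decidable iff $L$ contains some $\Alt(n)$ and is decidable with nominals. The words `with nominals' cannot be omitted (Prop.~\ref{p:example}).
\item[(iii)] The $\delta$-product of two of the fifteen logics of the modal cube is decidable iff both contain $\mathbf{K5}$.
\item[(iv)] The $\delta$-product of two non-tabular transitive logics of finite width is decidable iff both are of finite depth.
\end{enumerate}
We also solve the other three problems of \cite{HKK16}; see Table~\ref{t:results}. One of them asks whether the finite frames for $\K\dprod\K$ can be recognised algorithmically. Our negative answer strengthens the fact, due to Kikot \cite{Kikot10}, that this logic is not finitely axiomatisable. It parallels a result of Hirsch, Hodkinson and Kurucz on three-dimensional products \cite{HHK02}.

\begin{table}[t]
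\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l||l|l}
 & in \cite{HKK16} & here\\ \hline\hline
$\K\dprod L$, \ $\Kfourt\dprod L$ & undecidable if $L$ has an $\omega$-fan & exact criterion (Cor.~\ref{co:crit})\\ \hline
$\Kfour\dprod\Sfive$ & Problem 1 & undecidable (Cor.~\ref{co:main})\\ \hline
trees $\dprod$ trees & Problem 2 & undecidable (Thm.~\ref{t:trees})\\ \hline
$\K\dprod\Alt(1)$ & in {\sc coNExpTime}, Problem 3 & {\sc PSpace}-complete (Thm.~\ref{t:pspace})\\ \hline
finite frames for $\K\dprod\K$ & Problem 4 & undecidable (Thm.~\ref{t:frames})\\ \hline
$\GL\dprod\Sfive$, \ $\Grz\dprod\Sfive$ & not covered & $\Pi^1_1$-hard (Thm.~\ref{t:high})\\ \hline
\end{tabular}
\caption{Earlier and new results on $\delta$-products.}\label{t:results}
\end{center}
\end{table}

\paragraph{On the proof methods.}
We separate the description of a counter machine from the geometry of the frames. For the former we use the central idea of \cite{HKK16}: the diagonal cannot count exactly, but it can maintain an estimate from below and one from above, and these together certify a correct run. We put this idea in a form that speaks about one `column' of the model at a time, and uses increasing sets only. The main new step is to link consecutive columns without assuming anything about the frames. For chains, we show that the diagonal itself forces a linear order on the points that matter (Lemma~\ref{l:chain}). For paths, it lets us cross an edge against its direction (Lemma~\ref{l:path}), and so an arbitrarily long computation fits in a transitive frame of depth three. As these arguments work in all $\delta$-product frames, recursive inseparability gives whole intervals of undecidable logics. We also use two known devices: periodic colourings \cite{Spaan93,RZ01,GKWZ05}, and running a computation against the direction of the accessibility relation \cite{HK15,HKK16}.

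\medskip
Section~\ref{defs} contains the definitions, and Section~\ref{nom} relates the diagonal to nominals. In Section~\ref{cm} we describe counter machine runs by formulas. The undecidability results are in Sections~\ref{long} and \ref{trees}, and the matching decidability results in Section~\ref{dec}. Section~\ref{open} says what is left open.

\section{$\delta$-products, long and wide logics}\label{defs}

For standard notions of modal logic we refer to \cite{CZ97}. \emph{Formulas} are built from propositional variables and the constant $\delta$ by the Booleans and two boxes $\Bh$ and $\Bv$, with duals $\Dh$ and $\Dv$. They are interpreted in $\delta$-\emph{frames}, that is, sets with two binary relations and a distinguished subset where $\delta$ holds. The $\delta$-\emph{product} $\F_h\dprod\F_v$ of frames $\F_h=\tup{W_h,R_h}$ and $\F_v=\tup{W_v,R_v}$ is the $\delta$-frame on $W_h\times W_v$ such that, in every model $\M$ over it,
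\begin{align*}
\M,\tup{x,y}\models\delta\quad&\mbox{iff}\quad x=y,\\
\M,\tup{x,y}\models\Bh\psi\quad&\mbox{iff}\quad \M,\tup{x',y}\models\psi\mbox{ whenever }xR_hx',\\
\M,\tup{x,y}\models\Bv\psi\quad&\mbox{iff}\quad \M,\tup{x,y'}\models\psi\mbox{ whenever }yR_vy'.
\end{align*}
We write $\Log\,\C$ for the set of formulas valid in a class $\C$, and $\Fr L$ for the class of frames validating $L$. Throughout, $L$, $L_h$ and $L_v$ are consistent Kripke complete unimodal logics. Following \cite{HKK16}, we put
\[
\C_h\dprod\C_v:=\{\F_h\dprod\F_v:\F_h\in\C_h,\ \F_v\in\C_v\},\qquad
L_h\dprod L_v:=\Log(\Fr L_h\dprod\Fr L_v).
\]
Classes of frames are taken to be closed under isomorphism. So, by renaming points, we can turn any one-to-one partial correspondence between $W_h$ and $W_v$ into the diagonal. Exchanging the two components does not affect decidability.

\paragraph{Notation.}
$R(x)$ is the set of $R$-successors of $x$, and $R^{\le d}(x)$ is the set of points reachable from $x$ in at most $d$ steps, including $x$. We let $\Box^{\le d}\psi:=\bigwedge_{m\le d}\Box^m\psi$ and $\Diamond^{\le d}\psi:=\bigvee_{m\le d}\Diamond^m\psi$. The empty disjunction is $\bot$, and the empty conjunction is $\top$. The \emph{modal cube} consists of the fifteen logics axiomatised over $\K$ by some of the axioms D, T, B, 4 and 5.

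\medskip
Let $0<B\le\omega$, and let $\tup{x_n:n<B}$ be a sequence of distinct points in a frame $\tup{W,R}$. We call it
\begin{itemize}
\item a \emph{chain} if, whenever $m-n$ is odd, $x_mRx_n$ iff $m>n$;
\item a \emph{path} if, whenever $m-n$ is odd, ($x_mRx_n$ or $x_nRx_m$) iff $|m-n|=1$.
\end{itemize}
Its \emph{length} is $B$. Nothing is required when $m-n$ is even, so loops are irrelevant. The edges of a path may point in either direction.

A class $\C$ of frames is \emph{long} if there is $d<\omega$ such that, for every $0<B<\omega$, some frame in $\C$ has a point $r$ with a chain or a path of length $B$ inside $R^{\le d}(r)$. It is \emph{wide} if there is no finite bound on the sizes of the sets $R(r)$ in its frames. A logic $L$ is long or wide if $\Fr L$ is. Thus $L$ is wide iff it contains no $\Alt(n)$, and every long logic is wide. Both properties pass to smaller logics. The following logics are long, with $d=1$.
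\begin{itemize}
\item Every transitive logic of infinite depth: choose one point from each cluster in a long sequence of strictly ordered clusters.
\item $\mathbf{KTB}$: take a reflexive and symmetric path, and add a reflexive point adjacent to all its points. So the nine logics of the cube that do not contain $\mathbf{K5}$ are long, each being included in $\mathbf{KTB}$ or $\Sfour$.
\item $\Kfour\oplus\Box^3\bot$. A \emph{fence} is a frame with points $r,x_0,\dots,x_k$ whose only edges lead from $r$ to every $x_n$, and from $x_m$ to $x_n$ when $m$ is odd and $|m-n|=1$. Fences validate this logic, and $\tup{x_n:n\le k}$ is a path.
\end{itemize}

\section{$\delta$-products and nominals}\label{nom}

We begin with a necessary condition for decidability. A variable is a \emph{nominal} in a model if it is true at no more than one point. (As $\Fr L$ is closed under disjoint unions, asking for exactly one point would not change satisfiability.) For $\kappa\le\omega$, we say that $L$ is \emph{decidable with $\kappa$ nominals} if the following problem is decidable: given a unimodal formula $\psi$ and a finite list of at most $\kappa$ variables, is $\psi$ satisfied in a model over a frame for $L$ in which these variables are nominals? Let $s(L)$ be the maximal size of a rooted frame for $L$ if $L$ is tabular, and $\omega$ otherwise.

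\begin{proposition}\label{p:nom}
If $L_h\dprod L_v$ is decidable, then $L_h$ is decidable with $s(L_v)$ nominals, and $L_v$ is decidable with $s(L_h)$ nominals.
\end{proposition}

\begin{proof}
By symmetry, it is enough to prove the first statement. Let $\psi$ be a formula of modal depth $e$ in the language of $\Bh$, and let $\pN_1,\dots,\pN_k$ be variables, $k\le s(L_v)$. Consider
\begin{equation}\label{nomf}
\psi\land\bigwedge_{1\le j\le k}\Bigl(\Bh^{\le e}(\pN_j\to\Bv^{\le k}\pN_j)\land\Dv^{\le k}\Bh^{\le e}(\pN_j\to\delta)\Bigr).
\end{equation}
Suppose \eqref{nomf} holds at $\tup{r_h,r_v}$. Then for each $j$ there is $y_j$ such that every $x\in R_h^{\le e}(r_h)$ with $\pN_j$ true at $\tup{x,r_v}$ equals $y_j$. Restrict the model to $W_h\times\{r_v\}$, and make the $\pN_j$ false outside $R_h^{\le e}(r_h)$. This gives a model of $\psi$ in which they are nominals.

Conversely, suppose $\psi$ holds at $r_h$ in a model over $\F_h\in\Fr L_h$ in which the $\pN_j$ are nominals. Take $\F_v\in\Fr L_v$ with a root $r_v$ and at least $k$ points. Then $|R_v^{\le k}(r_v)|\ge k$, so we may assume that this set contains every point where some $\pN_j$ is true. Evaluating all variables according to the first coordinate makes \eqref{nomf} true at $\tup{r_h,r_v}$.
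\end{proof}

One might hope that nominals are harmless when the branching is bounded. They are not:

\begin{proposition}\label{p:example}
There is a decidable logic $L\supseteq\Alt(2)$ such that $L_h\dprod L$ is undecidable for every $L_h$.
\end{proposition}

\begin{proof}
For an infinite binary word $w$, let $\F_w$ be $\tup{\omega,+1}$ with a new dead-end successor attached to each $n$ such that $w_n=1$. Let $\mathcal W$ consist of the words $(10^e)^s0^\omega$ such that the $e$th Turing machine runs for at least $s$ steps on empty input, and let $L:=\Log\{\F_w:w\in\mathcal W\}$.

Whether a formula of modal depth $\ell$ is satisfiable at the point $n$ of $\F_w$ can be computed from the factor $w_n\dots w_{n+\ell-1}$. Every word with at most one 1 is a factor of a member of $\mathcal W$, since infinitely many machines never halt. A word of length $\ell$ with two or more 1s is such a factor iff it is a factor of some $(10^e)^s0^\omega\in\mathcal W$ with $e,s\le\ell$. Hence $L$ is decidable.

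Put $\Diamond_1\psi:=\Diamond\Box\bot\land\Diamond\psi$ and $\Diamond_0\psi:=\neg\Diamond\Box\bot\land\Diamond\psi$. We claim that $\pN\land\Diamond_1\Diamond_0^e\pN$ is satisfiable over a frame for $L$, with $\pN$ a nominal, iff machine $e$ never halts. If it is so satisfiable, then $\neg(\Diamond_1\Diamond_0^e)^s\top\notin L$ for every $s$. So every $(10^e)^s$ is a factor of a member of $\mathcal W$, and machine $e$ never halts. Conversely, if it never halts, then every prefix of $w=(10^e)^\omega$ is a prefix of a member of $\mathcal W$, so $\F_w$ validates $L$. Our formula is satisfiable in the p-morphic image of $\F_w$ obtained by counting modulo $e+1$. Thus $L$ is not decidable with one nominal, and Prop.~\ref{p:nom} applies.
\end{proof}

\section{Counter machines and tracks}\label{cm}

A \emph{counter machine} $M$ has counters $c_i$, $i<N$, a finite set $Q$ of states containing $\qini$ and $\qfin$, and for each $q\in Q$ a finite, possibly empty, set $I_q$ of instructions $\tup{\alpha,q'}$. Here $q'\in Q$, and $\alpha$ is an increment $\inc$, a decrement $\dec$, or a zero-test $\tst$. We require $I_{\qfin}=\emptyset$. Let $\Opm$ be the set of increments and decrements, and for $\beta\in\Opm$ let $\bar\beta$ be the opposite operation on the same counter.

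Take $0<B\le\omega$, $q_0=\qini$, and instructions $\tup{\alpha_n,q_n}\in I_{q_{n-1}}$ for $0<n<B$. Put
\[
\#_\beta(n):=|\{m:0<m\le n,\ \alpha_m=\beta\}|,\qquad c_i(n):=\#_{\inc}(n)-\#_{\dec}(n).
\]
These data form a \emph{run of length $B$} if $c_i(n)\ge0$ for all $i$ and $n$, and $c_i(n)=0$ whenever $\alpha_n=\tst$. A run is \emph{complete} if it is infinite or ends in $\qfin$. We say that $M$ \emph{accepts} if some run ends in $\qfin$, and \emph{rejects} if it has no complete run. We use two standard facts.

\medskip\noindent
\underline{\sc CM inseparability:} There is a computable sequence $M_0,M_1,\dots$ of machines, each reaching $\qfin$ only with empty counters, such that no decidable set contains $\{e:M_e\mbox{ accepts}\}$ and is disjoint from $\{e:M_e\mbox{ rejects}\}$. (Apply Minsky's simulation of Turing machines \cite{Minsky67} to a recursively inseparable pair of recursively enumerable sets \cite{Rogers67}.)

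\medskip\noindent
\underline{\sc CM recurrence:} Given $M$ and a state $q_r$, it is $\Sigma^1_1$-hard to tell whether some run of $M$ visits $q_r$ infinitely often \cite{AH94}.

\medskip
Now fix a model $\M$ over an arbitrary $\delta$-product $\F_h\dprod\F_v$, and a point $\tup{r_h,r_v}$ in it. Let $Y:=R_v(r_v)$. For $x\in W_h$ we write
\[
x\Vdash\psi\ \ \mbox{for}\ \ \M,\tup{x,r_v}\models\psi,\qquad\qquad
\psi[x]:=\{y\in Y:\M,\tup{x,y}\models\psi\}.
\]
Thus $x\Vdash\Bv(\psi\to\chi)$ iff $\psi[x]\subseteq\chi[x]$, and $\delta[x]=\{x\}\cap Y$.

Given $M$, let $\Var$ consist of variables $\pE$, $\pS_q$ for $q\in Q$, and $\Lo_\beta$, $\Up_\beta$ for $\beta\in\Opm$. The last two will estimate $\#_\beta$ from below and from above, taking over the role of the two faulty runs in \cite[Prop.~3]{HKK16}. Each $\pP\in\Var$ has a companion variable $\pP^-$, meant to hold its previous value. Define
\begin{align*}
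\fat_q&:=\Dv(\pS_q\land\neg\pE), & \fini&:=\fat_{\qini}\land\bigwedge_{\beta\in\Opm}\Bv\neg\Lo_\beta,\\
\fat^-_q&:=\Dv(\pS^-_q\land\neg\pE^-), & \fgo&:=\bigvee_{q\ne\qfin}\fat_q.
\end{align*}
For an operation $\alpha$, let $\fdo(\alpha)$ be the conjunction of
\begin{align}
\label{do1}&\Dv(\pE\land\neg\pE^-)\land\bigwedge_{\beta\in\Opm,\ \beta\ne\alpha}\Bv(\Lo_\beta\to\Lo^-_\beta),\\
\label{do2}&\Bv(\Lo_\alpha\to\Lo^-_\alpha\lor\delta)\land\Dv(\Up_\alpha\land\neg\Up^-_\alpha),&&\mbox{if }\alpha\in\Opm,\\
\label{do3}&\Bv(\Up_{\dec}\to\Lo_{\inc}),&&\mbox{if }\alpha=\dec,\\
\label{do4}&\Bv(\Up_{\inc}\to\Lo_{\dec}),&&\mbox{if }\alpha=\tst,
\end{align}
and let
\[
\fstep:=\bigwedge_{\pP\in\Var}\Bv(\pP^-\to\pP)\ \land\ \bigwedge_{q\in Q}\Bigl(\fat^-_q\to\bigvee_{\tup{\alpha,q'}\in I_q}\bigl(\fat_{q'}\land\fdo(\alpha)\bigr)\Bigr).
\]
No horizontal modality occurs in these formulas. A sequence $\tup{x_n:n<B}$ of points in $W_h$, $0<B\le\omega$, is a \emph{track} if
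\begin{itemize}
\item[(T1)] $x_0\Vdash\fini$, and $x_n\Vdash\fstep$ for all $n<B$;
\item[(T2)] $\pP^-[x_n]=\pP[x_{n-1}]$ for all $\pP\in\Var$ and $0<n<B$;
\item[(T3)] if $x_n\Vdash\fgo$, then $n+1<B$.
\end{itemize}
By (T1) and (T2), along every track we have
\begin{equation}\label{mono}
\pP[x_{n-1}]\subseteq\pP[x_n]\qquad\mbox{for all }\pP\in\Var,\ 0<n<B.
\end{equation}

\begin{proposition}\label{p:run} {\bf (from tracks to runs)}\\
If $\tup{x_n:n<B}$ is a track, then $M$ has a complete run, of some length $B'\le B$, such that $x_n\Vdash\fat_{q_n}$ for all $n<B'$. If this run is infinite, then so are $W_h$ and $W_v$.
\end{proposition}

\begin{proof}
Put $q_0:=\qini$. Suppose $x_{n-1}\Vdash\fat_{q_{n-1}}$ and $q_{n-1}\ne\qfin$. Then $n<B$ by (T3), and $x_n\Vdash\fat^-_{q_{n-1}}$ by (T2). So $\fstep$ provides $\tup{\alpha_n,q_n}\in I_{q_{n-1}}$ with $x_n\Vdash\fat_{q_n}\land\fdo(\alpha_n)$. We continue in this way for ever, or until $\qfin$ is reached.

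The set $\Lo_\beta[x_0]$ is empty. By (T2), \eqref{do1} and \eqref{do2}, $\Lo_\beta[x_n]$ has a new element only if $\alpha_n=\beta$, and then only $x_n$ can be new. By \eqref{mono} and \eqref{do2}, $\Up_\beta[x_n]$ never loses an element, and gains at least one if $\alpha_n=\beta$. Therefore
\[
|\Lo_\beta[x_n]|\ \le\ \#_\beta(n)\ \le\ |\Up_\beta[x_n]|.
\]
Now \eqref{do3} gives $c_i(n)\ge0$ whenever $\alpha_n=\dec$, and hence for all $n$. Likewise, \eqref{do4} gives $c_i(n)\le0$ whenever $\alpha_n=\tst$. So we have a complete run. If it is infinite, then the sets $\pE[x_n]\subseteq W_v$ increase strictly, by \eqref{mono} and \eqref{do1}. Then $W_v$ is infinite and the $x_n$ are distinct.
\end{proof}

\begin{proposition}\label{p:track} {\bf (from runs to tracks)}\\
Suppose $M$ has a complete run of length $B$, and $x_n$, $n<B$, are distinct points of $W_h\cap Y$. Then the variables $\pP$ and $\pP^-$, for $\pP\in\Var$, can be evaluated so that $\tup{x_n:n<B}$ is a track, every $\pP^-[x_0]$ is empty, and $x_n\Vdash\fat_q$ iff $q=q_n$.
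\end{proposition}

\begin{proof}
Put
\begin{gather*}
\pE[x_n]:=\{x_m:m<n\},\qquad \pS_q[x_n]:=\{x_m:m\le n,\ q_m=q\},\\
\Lo_\beta[x_n]:=\{x_m:0<m\le n,\ \alpha_m=\beta\}.
\end{gather*}
For each $\beta\in\Opm$, list the points $x_m$ with $\alpha_m=\bar\beta$ by increasing $m$, and after them the remaining $x_m$. Let $\Up_\beta[x_n]$ consist of the first $\#_\beta(n)$ points of this list. Finally, let $\pP^-[x_0]:=\emptyset$, and define the other $\pP^-[x_n]$ by (T2).

Clearly $x_n\Vdash\fat_q$ iff $q=q_n$. This gives (T3), as the run is complete. We also have \eqref{mono} and $x_0\Vdash\fini$, and $x_n\Vdash\fat_q^-$ iff $n>0$ and $q=q_{n-1}$. It remains to check that $x_n\Vdash\fdo(\alpha_n)$ for $n>0$. Formulas \eqref{do1} and \eqref{do2} hold by definition. The set $\Lo_{\bar\beta}[x_n]$ consists of the first $\#_{\bar\beta}(n)$ points of the list for $\beta$. So $\Up_\beta[x_n]\subseteq\Lo_{\bar\beta}[x_n]$ whenever $\#_\beta(n)\le\#_{\bar\beta}(n)$, which gives \eqref{do3} and \eqref{do4}.
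\end{proof}

\section{Undecidable $\delta$-products with a `long' component}\label{long}

\begin{theorem}\label{t:main}
Let $\C_h$ be a long and $\C_v$ a wide class of frames.
\begin{itemize}
\item[{\rm (i)}] Every set $\Lambda$ of formulas with $\K\dprod\K\subseteq\Lambda\subseteq\Log(\C_h\dprod\C_v)$ is undecidable.
\item[{\rm (ii)}] If one of the two classes consists of finite frames, then $\Log(\C_h\dprod\C_v)$ is not recursively enumerable.
\end{itemize}
\end{theorem}

Part (i) contains Theorems 2 and 4 of \cite{HKK16}, and part (ii) contains Theorem 3 there.

\begin{corollary}\label{co:main}
Let $L_h$ be a transitive logic of infinite depth, or be included in $\mathbf{KTB}$ or in $\Kfour\oplus\Box^3\bot$. Then $L_h\dprod L_v$ is undecidable whenever $L_v$ contains no $\Alt(n)$. In particular, $\Kfour\dprod\Sfive$ and $\Sfour\dprod\Sfive$ are undecidable.
\end{corollary}

To prove Theorem~\ref{t:main}, fix a number $d$ witnessing that $\C_h$ is long. Initial segments of chains are chains, and similarly for paths, so one of the two kinds occurs with all finite lengths. For each kind we shall write a formula that forces a track. We keep the notation of Section~\ref{cm}; in particular, $\F_h$ and $\F_v$ are arbitrary frames.

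The first task is to single out a coloured set of points. Take variables $\pC_j$, $j\in\mathbb Z/4\mathbb Z$, put $\pX:=\bigvee_j\pC_j$, and let $\fmark$ be the conjunction of
\begin{align}
\label{m1}&\Bh^{\le d+1}\bigwedge_j\bigl((\Dv\pC_j\to\pC_j)\land(\pC_j\to\Bv\pC_j\land\Dv\delta)\bigr),\\
\label{m2}&\Bv\bigl(\Dh^{\le d+1}(\pX\land\delta)\to\Dh^{\le d}\delta\bigr).
\end{align}
Let $X_j:=\{x\in R_h^{\le d}(r_h):x\Vdash\pC_j\}$ and $X:=\bigcup_jX_j$.

\begin{claim}\label{c:mark} {\bf (marking)}\\
If $r_h\Vdash\fmark$, then $X\subseteq Y$, and for all $x\in R_h^{\le d+1}(r_h)$ and $y\in Y\cup\{r_v\}$ we have $\M,\tup{x,y}\models\pC_j$ iff $x\in X_j$.
\end{claim}

\begin{proof}
By \eqref{m1}, $\M,\tup{x,y}\models\pC_j$ iff $x\Vdash\pC_j$. If the latter holds, then \eqref{m1} also gives $x\in Y$ and $\M,\tup{x,x}\models\pX\land\delta$. Hence $\M,\tup{r_h,x}\models\Dh^{\le d}\delta$ by \eqref{m2}, that is, $x\in R_h^{\le d}(r_h)$.
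\end{proof}

Define three relations on $X$:
\[
R_\uparrow:=R_h\cap\bigcup_j(X_j\times X_{j+1}),\qquad
R_\downarrow:=R_h\cap\bigcup_j(X_j\times X_{j-1}),\qquad
S:=\bigcup_{1\le m\le4}R_\downarrow^m.
\]
Under the assumption of Claim~\ref{c:mark}, their diamonds are expressed on $X\times(Y\cup\{r_v\})$ by
\[
\Dup\psi:=\bigvee_j\bigl(\pC_j\land\Dh(\pC_{j+1}\land\psi)\bigr),\quad
\Ddn\psi:=\bigvee_j\bigl(\pC_j\land\Dh(\pC_{j-1}\land\psi)\bigr),\quad
\DS\psi:=\bigvee_{1\le m\le4}\Ddn^m\psi.
\]
In particular, $\DS\delta$ holds at $\tup{x,y}\in X\times Y$ iff $xSy$. We write $\Box_\uparrow$ and $\Box_\downarrow$ for the duals of the first two. At the points $\tup{r_h,y}$ with $y\in Y\cup\{r_v\}$, the operators
\[
\All\psi:=\Bh^{\le d}(\pX\to\psi),\qquad\Ex\psi:=\Dh^{\le d}(\pX\land\psi)
\]
let the first coordinate range over $X$.

We deal with chains first. A fresh variable $\pZ$ will point from each member of the chain to the next one. Let $\fchain$ be the conjunction of $\fmark$, $\All\fstep$, and
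\begin{align}
\label{c1}&\All\Bv(\delta\to\neg\DS\DS\delta),\\
\label{c2}&\Dv\bigl(\Ex\delta\land\All(\delta\lor\DS\delta)\bigr),\\
\label{c3}&\All\bigl(\fgo\to\Dv(\pZ\land\neg\delta\land\neg\DS\delta)\bigr),\\
\label{c4}&\Bv\bigl((\Ex\pZ\to\Ex\delta)\land\All(\DS\pZ\to\delta\lor\DS\delta)\bigr),\\
\label{c5}&\All(\DS\top\lor\fini)\ \land\ \All\Bv\bigwedge_{\pP\in\Var}(\pP^-\leftrightarrow\DS\pP).
\end{align}

\begin{lemma}\label{l:chain} {\bf (tracks along chains)}\\
If $r_h\Vdash\fchain$, then there is a track $\tup{x_n:n<B}$ of distinct points of $X$ such that, for all $n<B$,
\begin{itemize}
\item[{\rm (i)}] $zSx_n$ for every $z\in X-\{x_0,\dots,x_n\}$;
\item[{\rm (ii)}] $S(x_n)=\{x_m:m<n\}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $X\subseteq Y$, \eqref{c1} says that $S$ is asymmetric, and so also irreflexive. It follows that if $x_0,\dots,x_n\in X$ are distinct and all satisfy (i), then $x_n$ satisfies (ii). Indeed, $x_nSx_m$ for $m<n$ by (i) for $x_m$. Every other point $z\ne x_n$ of $X$ has $zSx_n$, and so is not in $S(x_n)$.

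Formula \eqref{c2} provides $x_0\in X$ satisfying (i). Suppose $x_0,\dots,x_n$ have been found. If $x_n\not\Vdash\fgo$, we stop. Otherwise \eqref{c3} gives a point $x_{n+1}\in\pZ[x_n]$ outside $\{x_n\}\cup S(x_n)=\{x_0,\dots,x_n\}$. It belongs to $X$ by the first half of \eqref{c4}. Take any $z\in X-\{x_0,\dots,x_{n+1}\}$. Then $zSx_n$ by (i), so $\M,\tup{z,x_{n+1}}\models\DS\pZ$. The second half of \eqref{c4} now gives $zSx_{n+1}$. Thus $x_{n+1}$ satisfies (i).

The resulting sequence satisfies (T3) by construction. Since $S(x_0)=\emptyset$, (T1) follows from \eqref{c5} and $\All\fstep$. By \eqref{c5} and (ii), $\pP^-[x_n]=\bigcup_{m<n}\pP[x_m]$ for all $n<B$. For $n>0$ this yields
\[
\pP^-[x_n]=\pP^-[x_{n-1}]\cup\pP[x_{n-1}]=\pP[x_{n-1}],
\]
where the last equality holds because $x_{n-1}\Vdash\fstep$. So we have (T2).
\end{proof}

Along a path, the link between two consecutive points is checked at whichever of them sees the other. Let $\fpath$ be the conjunction of $\fmark$, $\All\fstep$, $\Ex\fini$, and
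\begin{align}
\label{p1}&\All\bigl(\fgo\to\Dup\top\lor\Dv(\delta\land\pZ)\bigr),\\
\label{p2}&\Bv\bigl(\Ex(\delta\land\pZ)\to\Ex\Ddn\delta\bigr),\\
\label{p3}&\All\Bv\bigwedge_{\pP\in\Var}\bigl((\Dup\pP^-\to\pP)\land(\pP\to\Box_\uparrow\pP^-)\bigr),\\
\label{p4}&\All\Bv\bigwedge_{\pP\in\Var}\bigl((\Ddn\pP\to\pP^-)\land(\pP^-\to\Box_\downarrow\pP)\bigr).
\end{align}

\begin{lemma}\label{l:path} {\bf (tracks along paths)}\\
If $r_h\Vdash\fpath$, then there is a track.
\end{lemma}

\begin{proof}
Choose $x_0\in X$ with $x_0\Vdash\fini$. Given $x_n\in X$, we stop if $x_n\not\Vdash\fgo$. Otherwise \eqref{p1} leaves two cases. In the first, there is $x_{n+1}\in X$ with $x_nR_\uparrow x_{n+1}$, and \eqref{p3} applied at $x_n$ gives $\pP^-[x_{n+1}]=\pP[x_n]$ for all $\pP\in\Var$. In the second, $\M,\tup{x_n,x_n}\models\pZ$. Then \eqref{p2} provides $x_{n+1}\in X$ with $x_{n+1}R_\downarrow x_n$, and the same equalities follow from \eqref{p4} applied at $x_{n+1}$. As $\fstep$ holds throughout $X$, we obtain a track.
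\end{proof}

\begin{lemma}\label{l:sound} {\bf (soundness)}\\
Suppose $M$ has a complete run of length $B$, and $\tup{x_n:n<B}$ is a chain (a path) in $\F_h$ lying inside $R_h^{\le d}(r_h)\cap R_v(r_v)$. Then $\fchain$ (respectively, $\fpath$) holds at $\tup{r_h,r_v}$ in some model over $\F_h\dprod\F_v$.
\end{lemma}

\begin{proof}
Start with the valuation of Prop.~\ref{p:track}. Make $\pC_j$ true at $\tup{x,y}$ iff $x=x_n$ for some $n\equiv j\pmod4$. Then $X=\{x_n:n<B\}$, and $\fmark$, $\All\fstep$ and $\Ex\fini$ hold.

In a chain, $x_mR_\downarrow x_n$ iff $m>n$ and $m-n\equiv1\pmod4$. Every positive integer is a sum of at most four positive integers congruent to 1 modulo 4, so $x_mSx_n$ iff $m>n$. This gives \eqref{c1} and \eqref{c2}. Formula \eqref{c5} follows from (T1), (T2), \eqref{mono} and $\pP^-[x_0]=\emptyset$. Make $\pZ$ true exactly at the pairs $\tup{x_n,x_{n+1}}$ with $n+1<B$. Then \eqref{c3} holds by (T3), and \eqref{c4} holds because $m>n$ implies $m\ge n+1$.

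In a path, $R_\uparrow$ consists of the pairs $\tup{x_n,x_{n+1}}$ that are in $R_h$, and $R_\downarrow$ of the pairs $\tup{x_{n+1},x_n}$ that are in $R_h$. So \eqref{p3} and \eqref{p4} follow from (T2). Make $\pZ$ true exactly at those $\tup{x_n,x_n}$ for which $n+1<B$ and $x_{n+1}R_hx_n$. Then \eqref{p2} holds, and \eqref{p1} follows from (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\varphi_M$ be $\fchain$ or $\fpath$, according to the kind that occurs in $\C_h$ with all finite lengths. If $M$ rejects, then $\neg\varphi_M\in\K\dprod\K$ by Lemmas~\ref{l:chain}, \ref{l:path} and Prop.~\ref{p:run}. Suppose $M$ accepts, by a run of length $B$. Choose $\F_h\in\C_h$ with a sequence of the given kind and of length $B$ inside some $R_h^{\le d}(r_h)$. As $\C_v$ is wide, we can choose $\F_v\in\C_v$ and $r_v$ so that $R_v(r_v)$ contains this sequence. Then $\neg\varphi_M\notin\Log(\C_h\dprod\C_v)$ by Lemma~\ref{l:sound}. Hence $\{e:\neg\varphi_{M_e}\notin\Lambda\}$ separates the accepting machines from the rejecting ones, and (i) follows.

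Under the assumption of (ii), a run obtained by Prop.~\ref{p:run} from a model over a frame in $\C_h\dprod\C_v$ cannot be infinite. So $\neg\varphi_{M_e}\in\Log(\C_h\dprod\C_v)$ iff $M_e$ does not accept. The set of such $e$ is not recursively enumerable, as its complement is recursively enumerable and undecidable.
\end{proof}

Infinite chains can raise the complexity further. A frame is \emph{Noetherian} if it has no infinite sequence $z_0Rz_1R\dots$ with $z_n\ne z_{n+1}$ for all $n$. The next theorem is a counterpart of \cite[Thm.~5]{HKK16} that does not need linearity.

\begin{theorem}\label{t:high}
Let $\C_h$ be a class of Noetherian frames containing $\tup{\omega+1,>}$ or $\tup{\omega+1,\ge}$, and let some frame in $\C_v$ have a point with infinitely many successors. Then $\Log(\C_h\dprod\C_v)$ is $\Pi^1_1$-hard. In particular, so are $\GL\dprod\Sfive$ and $\Grz\dprod\Sfive$.
\end{theorem}

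\begin{proof}
We reduce CM recurrence to satisfiability. We may assume that $\qfin$ differs from $\qini$ and occurs in no instruction. Take $d=1$ and a fresh variable $\mathsf R$, and add to $\fchain$ the conjuncts
\begin{align}
\label{h1}&\All\bigl(\DS\top\to\Dv(\DS\delta\land\neg\DS\DS\delta)\bigr),\\
\label{h2}&\Bv\bigl(\Ex\delta\to\Ex(\mathsf R\land\DS\delta)\bigr)\ \land\ \All\Bigl(\Dv\mathsf R\to\bigwedge_{q\ne q_r}\neg\fat_q\Bigr).
\end{align}
Suppose some run visits $q_r$ infinitely often. Apply Lemma~\ref{l:sound} with $r_h=\omega$ and $x_n=n$, and make $\mathsf R$ true at $\tup{x_n,y}$ iff $q_n=q_r$. Then \eqref{h1} and \eqref{h2} hold as well.

Conversely, suppose the formula holds in a model over a frame in $\C_h\dprod\C_v$. Lemma~\ref{l:chain} and Prop.~\ref{p:run} give a track $\tup{x_n:n<\omega}$ and an infinite run with $x_n\Vdash\fat_{q_n}$. We claim that $X':=X-\{x_n:n<\omega\}$ is empty. Otherwise, as $S$ is irreflexive and $\F_h$ is Noetherian, some $z\in X'$ has no $S$-successor in $X'$. By Lemma~\ref{l:chain}, $S(z)=\{x_n:n<\omega\}$ and $zSx_{n+1}Sx_n$ for all $n$, contrary to \eqref{h1}. Now \eqref{h2} shows that for every $n$ there is $m>n$ with $q_m=q_r$.
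\end{proof}

Next we turn to the \emph{finite frame problem} of a set $\Lambda$ of formulas, which asks whether a given finite $\delta$-frame validates $\Lambda$. A \emph{star} is a finite irreflexive frame whose edges lead from one point to all the others, and nowhere else.

\begin{theorem}\label{t:frames}
Let $\C_h$ be the class of fences, or of their reflexive closures. Let $\C_v$ be the class of stars, or of their reflexive closures, or of finite universal frames. If $\K\dprod\K\subseteq\Lambda\subseteq\Log(\C_h\dprod\C_v)$, then the finite frame problem of $\Lambda$ is undecidable.
\end{theorem}

\begin{corollary}
Let $L_h$ be one of $\K$, $\mathbf T$, $\Kfour$, $\Sfour$, $\GL$, $\Grz$, and let $L_v$ be one of these or $\Sfive$. Then the finite frame problem of $L_h\dprod L_v$ is undecidable.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:frames}]
The point is that models over $\C_h\dprod\C_v$ have p-morphic images of computably bounded size. This is an instance of local tabularity (see \cite{SS24,SS26} for general results of this kind), and we include the short argument.

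Let $\varphi_M$ be $\fpath$ with $d=1$, and let $p$ be the number of its variables. If $M$ accepts, then by Lemma~\ref{l:sound} $\varphi_M$ holds at some $\tup{r_h,r_v}$ in a model over a frame in $\C_h\dprod\C_v$, where $r_v$ is a root of $\F_v$. Let $R$ be $R_h$ without its loops, so that $R^3=\emptyset$. Let $a(x,y)$ record which of the $p$ variables and $\delta$ hold at $\tup{x,y}$, and whether $y=r_v$. By recursion along $R$, define
\[
\sigma(x,y):=\bigl\langle a(x,y),\{\tau(z,y):xRz\}\bigr\rangle,\qquad
\tau(x,y):=\bigl\langle\sigma(x,y),\{\sigma(x,z):z\in W_v\}\bigr\rangle.
\]
Put $t_0:=0$, $s_{m+1}:=2^{p+2+t_m}$ and $t_{m+1}:=s_{m+1}2^{s_{m+1}}$. By induction, $\tau$ takes at most $t_m$ values on the pairs $\tup{x,y}$ with $R^m(x)=\emptyset$. So it takes at most $t_3$ values in all.

We check that the kernel of $\tau$ is a bisimulation. Suppose $\tau(x,y)=\tau(x',y')$. Each component frame is reflexive or irreflexive, so loops are matched by loops. If $xRz$, then by the definition of $\sigma$ there is $z'$ with $x'Rz'$ and $\tau(z,y)=\tau(z',y')$. If $yR_vz$ and $y\ne z$, then by the definition of $\tau$ there is $z'$ with $\sigma(x,z)=\sigma(x',z')$, and hence with $\tau(x,z)=\tau(x',z')$. Moreover $y'R_vz'$: either $R_v$ is universal, or $y=r_v\ne z$ and so $y'=r_v\ne z'$.

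The quotient by this bisimulation is a p-morphic image of the $\delta$-product. So $\varphi_M$ is satisfiable in a frame for $\Lambda$ with at most $t_3$ points. On the other hand, if $M$ rejects, then $\neg\varphi_M\in\Lambda$, and $\varphi_M$ is satisfiable in no frame for $\Lambda$. As $t_3$ is computable from $M$, an algorithm for the finite frame problem would contradict CM inseparability.
\end{proof}

\section{Undecidable $\delta$-products of trees}\label{trees}

An \emph{intransitive tree} is a rooted frame in which every point is reached from the root by exactly one sequence of edges. The class of these frames is not long, so Theorem~\ref{t:main} says nothing about it. Let $\mathcal T_3$ be the class of finite intransitive trees in which every point is at most three steps from the root.

\begin{theorem}\label{t:trees}
Every set $\Lambda$ of formulas with $\K\dprod\K\subseteq\Lambda\subseteq\Log(\mathcal T_3\dprod\mathcal T_3)$ is undecidable. In particular, the logic of all $\delta$-products of two intransitive trees is undecidable.
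\end{theorem}

We store a configuration in the successors of a point, and use the diagonal to hand it back and forth between the two components. Pratt-Hartmann \cite{PH15} passes counter values between the classes of two equivalence relations in a similar way.

Again, let $\tup{r_h,r_v}$ be a point of a model over an arbitrary $\delta$-product. Given $M$, take variables $\mathsf G_h$, $\mathsf G_v$, and $\pH_j$, $\pV_j$ for each $j$ that is a state or a counter index. Let $\mathsf{base}$ be the conjunction of
\begin{align}
\label{b1}&\Bh^{\le3}\bigwedge_j(\Dv^{\le3}\pH_j\to\Bv^{\le3}\pH_j),\\
\label{b2}&\Bh\Bh\bigl(\Dv^{\le3}\delta\land\Dv^{\le3}(\Dh\delta\land\Bh\delta)\bigr),\\
\label{b3}&\Bv^{\le3}\Bh\Bh(\delta\leftrightarrow\Dh\mathsf G_h),\\
\label{b4}&\Bh^{\le3}\Bv^{\le3}(\delta\to\neg\Dh\Dh\delta\land\neg\Dv\delta),
\end{align}
and of the mirror images of \eqref{b1}--\eqref{b3}, obtained by exchanging $h$ with $v$ and $\pH$ with $\pV$. Suppose $\mathsf{base}$ holds at $\tup{r_h,r_v}$. On $R_h^{\le3}(r_h)\times R_v^{\le3}(r_v)$, the truth of $\pH_j$ then depends only on the first coordinate, and that of $\pV_j$ only on the second. So we treat them as labels of points of $\F_h$ and $\F_v$. For $u\in R_h(r_h)$ and $i<N$, let $H_i(u)$ be the set of $R_h$-successors of $u$ labelled $\pH_i$, and let $H'_i(u)$ be the set of $R_h$-successors of members of $H_i(u)$. For $w\in R_v(r_v)$, define $V_i(w)$ and $V'_i(w)$ in the same way in $\F_v$.

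\begin{claim}\label{c:copy} {\bf (copying)}\\
If $\mathsf{base}$ holds at $\tup{r_h,r_v}$, then $|H_i(u)|=|H'_i(u)|$ and $|V_i(w)|=|V'_i(w)|$.
\end{claim}

\begin{proof}
By \eqref{b2}, every $x\in H_i(u)$ belongs to $R_v^{\le3}(r_v)$ and has exactly one $R_h$-successor. Suppose $x'\in H_i(u)$ has the same successor. By \eqref{b3}, $\Dh\mathsf G_h$ holds at $\tup{x,x}$, hence at $\tup{x',x}$, and so $x'=x$ by \eqref{b3} again. The vertical case is symmetric.
\end{proof}

Consider the compound diamonds
\begin{align*}
\mathsf h_i\psi&:=\Dh(\pH_i\land\psi), & \mathsf h'_i\psi&:=\mathsf h_i\Dh\psi, & \mathsf h^+_i\psi&:=\psi\lor\mathsf h'_i\psi,\\
\mathsf v_i\psi&:=\Dv(\pV_i\land\psi), & \mathsf v'_i\psi&:=\mathsf v_i\Dv\psi, & \mathsf v^+_i\psi&:=\psi\lor\mathsf v_i\psi.
\end{align*}
At $\tup{u,w}$, those in the first line range over $H_i(u)$, $H'_i(u)$ and $H'_i(u)\cup\{u\}$, and those in the second over $V_i(w)$, $V'_i(w)$ and $V_i(w)\cup\{w\}$. For $\mathsf h$ from the first line and $\mathsf v$ from the second, the formula
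\[
\feq(\mathsf h,\mathsf v):=\neg\mathsf h\neg\mathsf v\delta\ \land\ \neg\mathsf v\neg\mathsf h\delta
\]
holds at $\tup{u,w}$ iff the two ranges are the same set. For an operation $\alpha$ on the counter $c_i$, put
\[
\mathsf{op}(\alpha):=\bigwedge_{j<N,\ j\ne i}\feq(\mathsf h'_j,\mathsf v_j)\ \land\
\begin{cases}
\feq(\mathsf h^+_i,\mathsf v_i), & \mbox{if }\alpha=\inc,\\
\feq(\mathsf h'_i,\mathsf v^+_i), & \mbox{if }\alpha=\dec,\\
\neg\mathsf h_i\top\land\neg\mathsf v_i\top, & \mbox{if }\alpha=\tst.
\end{cases}
\]
Let $\psi_M$ be the conjunction of $\mathsf{base}$ and
\begin{align}
\label{t1}&\Dh(\pH_{\qini}\land\Bh\bot),\\
\label{t2}&\Bh\bigwedge_{q\ne\qfin}\Bigl(\pH_q\to\bigvee_{\tup{\alpha,q'}\in I_q}\Dv\bigl(\pV_{q'}\land\mathsf{op}(\alpha)\bigr)\Bigr),\\
\label{t3}&\Bv\bigwedge_{q\in Q}\Bigl(\pV_q\to\Dh\bigl(\pH_q\land\bigwedge_{i<N}\feq(\mathsf h_i,\mathsf v'_i)\bigr)\Bigr).
\end{align}

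\begin{lemma}\label{l:treerun} {\bf (run-emulation)}\\
If $\psi_M$ holds at $\tup{r_h,r_v}$, then $M$ has a complete run.
\end{lemma}

\begin{proof}
We build the run together with points $u_n\in R_h(r_h)$ such that $u_n$ is labelled $\pH_{q_n}$ and $|H_i(u_n)|=c_i(n)$ for all $i<N$. The point $u_0$ is given by \eqref{t1}. Suppose we have $u_{n-1}$, and $q_{n-1}\ne\qfin$. By \eqref{t2}, there are $\tup{\alpha_n,q_n}\in I_{q_{n-1}}$ and $w\in R_v(r_v)$, labelled $\pV_{q_n}$, such that $\mathsf{op}(\alpha_n)$ holds at $\tup{u_{n-1},w}$.

If $\alpha_n=\inc$, then $V_i(w)=H'_i(u_{n-1})\cup\{u_{n-1}\}$, and the union is disjoint by \eqref{b4} applied at $\tup{u_{n-1},u_{n-1}}$. If $\alpha_n=\dec$, then $H'_i(u_{n-1})=V_i(w)\cup\{w\}$, and the union is disjoint by \eqref{b4} applied at $\tup{w,w}$. If $\alpha_n=\tst$, then $H_i(u_{n-1})=V_i(w)=\emptyset$. For the other counters, $V_j(w)=H'_j(u_{n-1})$. By Claim~\ref{c:copy}, in every case the instruction extends the run, and $|V_j(w)|=c_j(n)$ for all $j<N$. Now \eqref{t3} gives $u_n$, labelled $\pH_{q_n}$, with $H_j(u_n)=V'_j(w)$. By Claim~\ref{c:copy} again, this set has $c_j(n)$ elements.
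\end{proof}

\begin{lemma}\label{l:treesound} {\bf (soundness)}\\
If $M$ has a run ending in $\qfin$ with empty counters, then $\psi_M$ is satisfiable over a frame in $\mathcal T_3\dprod\mathcal T_3$.
\end{lemma}

\begin{proof}
Let the run have length $k+1$. The root $r_h$ of $\F_h$ has children $u_0,\dots,u_k$. The point $u_n$ is labelled $\pH_{q_n}$ and has, for each $i<N$, exactly $c_i(n)$ children labelled $\pH_i$. Each of these has one child, which is a leaf. The tree $\F_v$ is built in the same way, with children $w_1,\dots,w_k$ of $r_v$ and labels $\pV_j$. Starting from disjoint trees, for all $0<n\le k$ and $i<N$ we identify, along some bijections,
\begin{itemize}
\item $H_i(u_n)$ with $V'_i(w_n)$;
\item $H'_i(u_{n-1})$, extended by $u_{n-1}$ if $\alpha_n=\inc$, with $V_i(w_n)$, extended by $w_n$ if $\alpha_n=\dec$.
\end{itemize}
The sizes match, and no point is used twice. As all counters are empty at times $0$ and $k$, every point at distance two or three from the root of one tree now belongs to the other tree. This gives \eqref{b2} and its mirror image. Make $\mathsf G_h$ true at $\tup{x,y}$ iff $yR_hx$, and $\mathsf G_v$ true at $\tup{x,y}$ iff $xR_vy$. Then \eqref{b3} and its mirror image hold, as parents are unique. Evaluating $\pH_j$ and $\pV_j$ by the labels gives \eqref{b1} and its mirror image, and \eqref{b4} holds because trees have no cycles. Finally, $u_0$ is a witness for \eqref{t1}, $w_n$ is a witness for \eqref{t2} at $u_{n-1}$, and $u_n$ is a witness for \eqref{t3} at $w_n$.
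\end{proof}

By Lemmas~\ref{l:treerun} and \ref{l:treesound}, the set $\{e:\neg\psi_{M_e}\notin\Lambda\}$ separates the accepting machines from the rejecting ones. This proves Theorem~\ref{t:trees}.

\section{Decidable $\delta$-products}\label{dec}

When one component is long, Theorem~\ref{t:main} and Prop.~\ref{p:nom} describe the only sources of undecidability:

\begin{theorem}\label{t:crit}
Let $L_h$ be long. Then $L_h\dprod L_v$ is decidable iff
\begin{itemize}
\item[{\rm (a)}] $L_v$ contains $\Alt(n)$ for some $n<\omega$,
\item[{\rm (b)}] $L_v$ is decidable with $\omega$ nominals, and
\item[{\rm (c)}] $L_h$ is decidable with $s(L_v)$ nominals.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (a) is necessary by Theorem~\ref{t:main}. As $s(L_h)=\omega$, so are (b) and (c) by Prop.~\ref{p:nom}. Now assume (a)--(c), and let $\varphi$ be a formula of modal depth at most $e$, where $e>0$. The \emph{ball} around a point $g$ of $\F_v\in\Fr L_v$ is $\tup{G,T,g}$, where $G:=R_v^{\le e}(g)$ and $T$ consists of the $R_v$-edges starting in $R_v^{\le e-1}(g)$. No other part of $\F_v$ is used when $\varphi$ is evaluated at a pair $\tup{x,g}$. By (a), $|G|\le(n+1)^e$. We also have $|G|\le s(L_v)$.

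First we list the balls up to isomorphism. The candidates are the finitely many $\tup{G,T,g}$ such that $|G|\le(n+1)^e$, $G=T^{\le e}(g)$, and all edges start in $G^\circ:=T^{\le e-1}(g)$. For a candidate, take nominals $\pN_y$, $y\in G$, and the formula
\[
\pN_g\land\Box^{\le e}\Bigl(\bigwedge_{y\ne z}\neg(\pN_y\land\pN_z)\ \land\bigwedge_{y\in G^\circ}\Bigl(\pN_y\to\bigwedge_{yTz}\Diamond\pN_z\land\Box\bigvee_{yTz}\pN_z\Bigr)\Bigr).
\]
Suppose it is satisfied. By induction on the distance from $g$, each $\pN_y$ is true at a point $f(y)$ within $e$ steps of $f(g)$. The map $f$ is injective, and sends $T(y)$ onto the set of successors of $f(y)$ for each $y\in G^\circ$. So $f$ is an isomorphism onto the ball around $f(g)$. Conversely, such an isomorphism yields a model of the formula. Hence by (b) we can decide which candidates are balls.

Next, for a ball $\tup{G,T,g}$ and $y\in G$, we translate each formula $\psi$ to a formula $\psi^y$ in the language of $\Bh$. The translation commutes with the Booleans and $\Bh$, and
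\[
\pP^y:=\pP_y,\qquad\delta^y:=\pN_y\land\bigwedge_{z\in G-\{y\}}\neg\pN_z,\qquad(\Bv\psi)^y:=\bigwedge_{yTz}\psi^z,
\]
where the $\pP_y$ and $\pN_y$ are fresh variables. We claim that $\varphi$ is satisfiable over $\Fr L_h\dprod\Fr L_v$ iff, for some ball, $\varphi^g$ is satisfiable over a frame for $L_h$ with the $\pN_y$ as nominals. Given a model of $\varphi$, make $\pP_y$ true at $x$ iff $\pP$ is true at $\tup{x,y}$, and $\pN_y$ true at $x$ iff $x=y$. Given a model of $\varphi^g$ over $\F_h$, take $\F_v\in\Fr L_v$ in which the ball occurs. The pairs $\tup{x,y}$ with $\delta^y$ true at $x$ form a one-to-one partial correspondence, which we turn into the diagonal, and we make $\pP$ true at $\tup{x,y}$ iff $\pP_y$ is true at $x$. In both cases, induction on $\psi$ shows that $\psi$ holds at $\tup{x,y}$ iff $\psi^y$ holds at $x$, provided $\psi$ has modal depth $m\le e$ and $y\in T^{\le e-m}(g)$. This proves the claim, and (c) completes the decision procedure.
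\end{proof}

\begin{corollary}\label{co:crit}
Let $L_h$ be $\Kfourt$, or a logic of the modal cube not containing $\mathbf{K5}$. Then $L_h\dprod L_v$ is decidable iff $L_v$ contains some $\Alt(n)$ and is decidable with $\omega$ nominals. For transitive $L_v$, this happens iff $L_v$ is tabular.
\end{corollary}

\begin{proof}
We check that $L_h$ is decidable with $\omega$ nominals. The nine logics of the cube admit the usual filtrations \cite{CZ97}, and filtration preserves nominals. For $\Kfourt$ it is enough to consider countable rooted frames. These are linear orders of clusters, and can be coded by countable linear orders with monadic predicates. The monadic second-order theory of countable linear orders is decidable \cite{Rabin69}. For the last statement, note that a transitive logic contains some $\Alt(n)$ iff it is tabular, and that a tabular logic has only finitely many rooted frames up to isomorphism, all of them finite.
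\end{proof}

Problem 3 of \cite{HKK16} asks whether $\K\dprod\Alt(1)$ is in {\sc ExpTime}. The same translation gives more.

\begin{theorem}\label{t:pspace}
$\K\dprod\Alt(1)$ is {\sc PSpace}-complete.
\end{theorem}

\begin{proof}
The lower bound is inherited from $\K$ \cite{Ladner77}. The balls for $\Alt(1)$ are just the candidates in which no point has two successors. Each consists of a sequence of at most $e+1$ points, possibly with an edge back from the last one. So there are $O(e^2)$ of them, and they can be listed in polynomial time. For each, there are polynomially many formulas $\psi^y$ with $\psi$ a subformula of $\varphi$. Abbreviate them by fresh variables, and put the defining equivalences under $\Bh^{\le e}$. This gives a formula of polynomial size that is satisfiable with the $\pN_y$ as nominals iff $\varphi^g$ is. Satisfiability in $\K$ with nominals is in {\sc PSpace} \cite{ABM99}.
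\end{proof}

Two wide logics can also have a decidable $\delta$-product. Call $L$ \emph{coarse} if there is $b<\omega$ such that every rooted frame for $L$ can be partitioned into at most $b$ blocks, in such a way that the truth of $xRy$ depends only on the blocks of $x$ and $y$. Extensions of $\mathbf{K5}$ are coarse, as a rooted Euclidean frame is a cluster, or an irreflexive root seeing part or all of a cluster. So are the extensions of $\K\oplus\Box^2\bot$. So are the transitive logics of finite width and finite depth, whose rooted frames have boundedly many clusters.

\begin{theorem}\label{t:coarse}
If $L_h$ and $L_v$ are coarse, then $L_h\dprod L_v$ is decidable.
\end{theorem}

\begin{proof}
Let $\TT=\tup{U,T}$ be a finite frame, and let $\kappa$ assign a non-zero cardinal to each $t\in U$. Let $\TT(\kappa)$ be the frame obtained by replacing each $t$ with a block of $\kappa(t)$ points, two points being related iff their blocks are. If $\kappa'\le\kappa$ pointwise, then $\TT(\kappa')$ is a p-morphic image of $\TT(\kappa)$. A formula refuted in $\TT(\kappa)$ is refuted in $\TT(\kappa')$ for some finite-valued $\kappa'\le\kappa$: identify those points of a block that agree on its variables. By Dickson's lemma, for each $L$ there are only finitely many minimal finite-valued $\kappa'$ such that $\TT(\kappa')$ is not a frame for $L$. Then $\TT(\kappa)$ is a frame for $L$ iff $\kappa$ is above none of them. So a one-variable sentence with counting quantifiers can say that given unary predicates are non-empty, disjoint, and form the blocks of a frame $\TT(\kappa)$ for $L$.

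It is enough to consider rooted component frames. So finitely many pairs $\TT_h=\tup{U_h,T_h}$, $\TT_v=\tup{U_v,T_v}$ suffice, and the corresponding sentences can be built into the algorithm. For such a pair, use predicates $H_t$, $t\in U_h$, and $V_t$, $t\in U_v$, for the blocks. Define a translation ${}^*$ that commutes with the Booleans by $\pP^*:=\pP(x,y)$, $\delta^*:=(x=y)$, and
\[
(\Bh\psi)^*:=\bigwedge_{sT_ht}\bigl(H_s(x)\to\forall x\,(H_t(x)\to\psi^*)\bigr),\quad
(\Bv\psi)^*:=\bigwedge_{sT_vt}\bigl(V_s(y)\to\forall y\,(V_t(y)\to\psi^*)\bigr).
\]
Then $\varphi$ is satisfiable over $\Fr L_h\dprod\Fr L_v$ iff, for one of the pairs, the two counting sentences are satisfiable together with $\exists x\exists y\,(\bigvee_sH_s(x)\land\bigvee_tV_t(y)\land\varphi^*)$. This is decidable, since two-variable first-order logic with equality and counting quantifiers is \cite{GOR97}.
\end{proof}

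\begin{corollary}\label{co:dich}
\begin{itemize}
\item[{\rm (i)}] For $L_h$ and $L_v$ in the modal cube, $L_h\dprod L_v$ is decidable iff both contain $\mathbf{K5}$.
\item[{\rm (ii)}] For non-tabular transitive $L_h$ and $L_v$ of finite width, $L_h\dprod L_v$ is decidable iff both are of finite depth.
\item[{\rm (iii)}] For $n>0$, $(\Kfour\oplus\Box^n\bot)\dprod\Sfive$ is decidable iff $n\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
All the logics involved are wide. If the stated condition holds, then both components are coarse, and otherwise one of them is long. Apply Theorems~\ref{t:coarse} and \ref{t:main}.
\end{proof}

\section{Open problems}\label{open}

Theorem~\ref{t:crit} characterises the decidable $\delta$-products with a long component, but it is not a classification of all $\delta$-products. We have not settled the following questions.
\begin{enumerate}
\item What happens when both components are wide, neither is long, and at least one is not coarse? A natural test case is $L\dprod\Sfive$, where $L$ is the logic of transitive frames of depth at most two.
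\item Theorem~\ref{t:trees} shows that, for classes of frames, undecidability does not require a long component. Its proof uses three levels in both trees. Is the logic of $\delta$-products of intransitive trees with universal frames decidable?
\item The proof of Theorem~\ref{t:frames} depends on frames of bounded depth. Is the finite frame problem of $\Kfourt\dprod\Sfive$ decidable? That of $\Kfourt\times\Sfive$ is \cite{KM12}.
\end{enumerate}

\end{document}
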